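\documentclass[aps,prl,reprint,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\sh}{sh}
\newcommand{\dd}{{\rm d}}
\newcommand{\lla}{\langle\!\langle}
\newcommand{\rra}{\rangle\!\rangle}
\begin{document}

\title{A Kondo system at two temperatures: Exact results for a decohering flux qubit in an ultracold Fermi gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Kondo problem of a flux qubit in an ultracold Fermi gas can be treated nonperturbatively when the qubit also decoheres in its own, much hotter, environment. For any exchange coupling and gas temperature, the probability that an atom scatters inelastically is at least $\gamma$ times the slope of the elastic amplitude. The rate $\gamma$ equals $1/T_1$ whenever the qubit's relaxation and coherence times satisfy $T_2\le T_1$. This limits the Kondo screening length to $v_{\rm F}/\gamma$, and it forces a depletion of the Fermi step in the momentum distribution of the scattered atoms. Furthermore, on the Toulouse line we solve the nonequilibrium steady state exactly. The Kondo resonance and the momentum distribution are obtained as explicit integrals for arbitrary $T_1$, $T_2$, detuning, and temperatures of the two subsystems. All results are for contact coupling in the wide-band limit.
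\end{abstract}
\maketitle

A magnetic impurity in a Fermi sea loses its moment below a characteristic temperature $T_{\rm K}$. Kondo discovered the logarithms that signal this effect in perturbation theory \cite{Kondo}. The low-temperature state was later determined by the renormalization group, Fermi-liquid theory, and the Bethe ansatz \cite{Wilson,Nozieres,Bethe}. The impurity forms a singlet with a cloud of fermions of size $\xi_{\rm K}\sim v_{\rm F}/T_{\rm K}$ ($\hbar=k_{\rm B}=1$), and scattering at the Fermi energy becomes elastic and reaches the unitarity limit. The cloud has been detected in a semiconductor device \cite{Borzenets}, and local moments with tunable exchange have been made in atomic gases \cite{Riegger}.

In 2015 Patton proposed using a superconducting flux qubit as the impurity, coupled magnetically to two hyperfine states of an atomic Fermi gas \cite{Patton}. From a ladder summation, that work concluded that a Kondo state forms once the gas is colder than $T_{\rm K}$, although the qubit is far hotter, and that $\xi_{\rm K}$ is visible in the momentum distribution. The qubit's temperature entered only through its initial state. The decoherence caused by its environment was left open. Decoherence has long been argued to cut off the Kondo effect \cite{Kaminski,Katsnelson}. Impurities with Markovian noise have since been studied perturbatively \cite{Hasegawa}, by self-consistent expansions \cite{Vanhoecke}, and numerically \cite{Kamar,Werner}. The closest of these studies \cite{Werner} finds that spin dephasing rapidly destroys the resonance of an Anderson impurity. A noninteracting monitored level has been solved \cite{Ferreira}, but we know of no exact result for the Kondo resonance of a decohering spin.

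Here, we give two such results. The first holds at every coupling, including that of Ref.~\cite{Patton}. It is an inequality between the elastic amplitude, the inelastic probability, and the qubit's decoherence rate, Eq.~\eqref{bound}, with a direct consequence for the momentum distribution, Eq.~\eqref{step}. The second is an exact solution at one value of the longitudinal coupling, the Toulouse line. It gives the resonance, Eq.~\eqref{resonance}, and the distribution of scattered atoms, Eq.~\eqref{distribution}, throughout the crossover from a screened to a decohered spin.

As in Ref.~\cite{Patton}, we neglect the dependence of the exchange on the orbital state. We take the Fermi energy $\epsilon_{\rm F}$ to be the largest scale in the rotating frame and assume that scattered atoms do not return. The atoms that feel the qubit then form a chiral field. Let $\psi_\sigma(t)$ annihilate an atom in hyperfine state $\sigma=\uparrow,\downarrow=\pm$ that arrives at time $t$, so that $\{\psi_\sigma(t),\psi^\dagger_{\sigma'}(t')\}=\delta_{\sigma\sigma'}\delta(t-t')$. For equal populations at temperature $T_{\rm g}$, with Fermi function $f(\omega)$,
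\begin{equation}
\langle\psi^\dagger_\sigma(t)\psi_\sigma(0)\rangle=G(t)=\frac{1}{2\pi i\sh(t-i0)},
\end{equation}
where $\sh t\equiv\sinh(\pi T_{\rm g}t)/\pi T_{\rm g}$. The qubit splitting $\Delta$ and the hyperfine splitting $E_{\rm hf}$ are in the gigahertz range, so the rotating-wave approximation applies. In the interaction picture,
\begin{align}
H(t)={}&hS^z+\theta S^z\big(\psi^\dagger_\uparrow\psi_\uparrow-\psi^\dagger_\downarrow\psi_\downarrow\big)\nonumber\\
&+g\big(S^+\psi^\dagger_\downarrow\psi_\uparrow+{\rm H.c.}\big),
\label{H}
\end{align}
with qubit spin $\mathbf S$ and detuning $h=\Delta-E_{\rm hf}$. At the qubit's symmetry point, the case of Ref.~\cite{Patton}, $\theta=0$. A flux bias gives the loop current a component along $S^z$. Since the two $^{40}$K states chosen there have opposite magnetic moments, this produces a tunable $\theta$.

The qubit's environment has a millikelvin temperature $T_{\rm S}$ and is featureless on the scale $\epsilon_{\rm F}$. It therefore acts through a Lindblad generator $\mathcal L$ on the qubit alone. In the Heisenberg picture,
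\begin{equation}
\mathcal LS^z=-\frac{S^z-p/2}{T_1},\qquad \mathcal LS^\pm=-\frac{S^\pm}{T_2},
\label{L}
\end{equation}
with $p=-\tanh(\Delta/2T_{\rm S})$ and $T_2\le2T_1$. We represent this environment unitarily by white-noise inputs \cite{Gardiner}.

Let $\chi_\sigma(t)$ be the Heisenberg field of the atom that leaves the qubit at time $t$. It has two standard properties. By unitarity, it obeys the same anticommutation relations as $\psi_\sigma$. By chirality, for any $t_0<t$ it is built from the qubit operators at $t_0$ and from the atoms and noise that arrive during $(t_0,t]$. The steady-state elastic amplitude is
\begin{equation}
r_\sigma(\omega)=\int\!\dd t\,e^{i\omega t}\hat r_\sigma(t),\quad
\hat r_\sigma(t)=\langle\{\chi_\sigma(t),\psi^\dagger_\sigma(0)\}\rangle .
\end{equation}
It is related to the $T$ matrix by $r=1-2\pi i\rho_0\mathcal T$, where $\rho_0$ is the density of states. The scattering rate of Ref.~\cite{Patton} is thus proportional to $1-{\rm Re}\,r$. The probability of inelastic scattering is $P_\sigma=1-|r_\sigma|^2$ \cite{Zarand}.

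Our first result uses only the two properties of $\chi_\sigma$ just stated. Define
\begin{equation}
\gamma=\min\Big(\frac1{T_1},\,\frac2{T_2}-\frac1{T_1}\Big),
\end{equation}
and suppose $\gamma>0$. Then, for all $g$, $\theta$, $h$, $T_{\rm g}$, and $T_{\rm S}$, the function $r_\sigma$ is analytic with $|r_\sigma|\le1$ in the half plane ${\rm Im}\,\omega>-\gamma/2$. For real frequencies,
\begin{align}
\gamma\,|r_\sigma(\omega)-r_\sigma(\omega')|&\le|\omega-\omega'|\sqrt{P_\sigma(\omega)P_\sigma(\omega')},\nonumber\\
\gamma\,|r'_\sigma(\omega)|&\le P_\sigma(\omega).
\label{bound}
\end{align}

To prove this, write $\mathcal L=\gamma(\mathcal R-1)+\mathcal L'$, where $\mathcal R$ replaces the qubit by a fresh one in the state $\rho_*=\frac12+pS^z$. The remainder $\mathcal L'$ has the form \eqref{L} with both rates reduced by $\gamma$. It is still a Lindblad generator, because $1/T_2-\gamma\ge(1/T_1-\gamma)/2\ge0$. The qubit thus evolves under $H$ and $\mathcal L'$ and is reset at Poisson times of rate $\gamma$. In particular, its initial Bloch vector is forgotten at least this fast.

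Let $q(u,v)=\langle\{\chi_\sigma(u),\psi^\dagger_\sigma(v)\}\rangle$ for a system that starts at time zero from $\rho_*$ and the undisturbed gas, and is never reset. In the steady state, the time $u$ from the last reset to $t$ has density $\gamma e^{-\gamma u}$. Given $u$, the operator $\chi_\sigma(t)$ involves only the fresh qubit and later arrivals. If $u<t$, it anticommutes with $\psi_\sigma^\dagger(0)$. If $u>t$, the anticommutator involves only the fresh qubit and later arrivals, which have not been disturbed, so its average is $q(u,u-t)$. This gives a renewal equation of the type known for systems reset as a whole \cite{Reset},
\begin{equation}
\hat r_\sigma(t)=\gamma\int_t^\infty\!\dd u\,e^{-\gamma u}q(u,u-t),\qquad t\ge0.
\label{renewal}
\end{equation}

The form $\langle\{O_1,O_2^\dagger\}\rangle$ is positive semidefinite. The Cauchy--Schwarz inequality and the anticommutation relations therefore give $|\iint y_1(u)q(u,v)y_2(v)|\le\|y_1\|_2\|y_2\|_2$. For real $\nu$, Eq.~\eqref{renewal} yields
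\begin{equation}
r_\sigma\Big(\nu-\frac{i\gamma}2\Big)=\int_0^\infty\!\!\dd u\int_0^\infty\!\!\dd v\;y(u)\,q(u,v)\,y^*(v),
\end{equation}
where $y(u)=\sqrt\gamma\,e^{i\nu u-\gamma u/2}$ has unit norm. Hence $e^{\gamma t/2}\hat r_\sigma(t)$ vanishes for $t<0$ and has a Fourier transform bounded by one. By the Paley--Wiener theorem, that transform is analytic and bounded by one in the upper half plane, which is the first claim.

The Schwarz--Pick lemma on ${\rm Im}\,\omega>-\gamma/2$ now gives, with $r_1=r_\sigma(\omega)$ and $r_2=r_\sigma(\omega')$ at real arguments,
\begin{equation*}
|\omega-\omega'+i\gamma|\,|r_1-r_2|\le|\omega-\omega'|\,|1-r_1r_2^*|.
\end{equation*}
Squaring and using $|1-r_1r_2^*|^2=|r_1-r_2|^2+(1-|r_1|^2)(1-|r_2|^2)$ gives the first line of Eq.~\eqref{bound}. The second is its limit $\omega'\to\omega$. With several contact channels, the same proof applies to each diagonal amplitude.

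For noninteracting waves with weak uniform absorption, the loss is known to be the absorption rate times the Wigner delay \cite{Doron}, and the Schwarz--Pick lemma has been applied to single-particle scattering matrices \cite{Akhmerov}. Equation~\eqref{bound} concerns an interacting system that loses no atoms, at any strength of decoherence. It shows that a resonance can never reach the unitarity limit when $\gamma>0$: if $P_\sigma$ vanishes at one frequency, $r_\sigma$ is constant. In the Kondo ground state $|r'(0)|\sim1/T_{\rm K}$ \cite{Nozieres}, so $\xi\equiv v_{\rm F}|r_\sigma'(0)|$ is the screening length seen by the atoms. However small $T_{\rm K}$ and $T_{\rm g}$ are, $\xi\le v_{\rm F}/\gamma$.

Equation~\eqref{renewal} also settles the role of the qubit's temperature. For $T_2\le T_1$, the generator $\mathcal L'$ is pure dephasing and does not contain $p$, so $r_\sigma$ is an affine function of $p$. At $h=0$, reversing all spins gives $r_\downarrow(p)=r_\uparrow(-p)$. The spin-averaged amplitude is therefore exactly independent of $p$. On resonance, $T_{\rm S}$ affects it only through $T_1$ and $T_2$.

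We next consider the momentum distribution. The scattered atoms have the occupation $n_\sigma(\omega)=\int\dd t\,e^{-i\omega t}\langle\chi^\dagger_\sigma(t)\chi_\sigma(0)\rangle$, with $\omega=v_{\rm F}(|\mathbf k|-k_{\rm F})$. The channel delivers $\dd\omega/2\pi$ states per unit time. After an exposure $t$, the number of atoms per unit energy has thus changed by $t[n_\sigma(\omega)-f(\omega)]/2\pi$, plus a part that does not grow with $t$. The signal of Ref.~\cite{Patton} is the latter part. The growing part is due to the environment. At $T_{\rm g}=0$ and $\gamma>0$, for every coupling, its Fermi step obeys
\begin{align}
Z_\sigma&\equiv n_\sigma(0^-)-n_\sigma(0^+)=|r_\sigma(0)|^2,\nonumber\\
1-Z_\sigma&\ge\gamma\xi/v_{\rm F}.
\label{step}
\end{align}

The second line follows from the first and Eq.~\eqref{bound}. To prove the first, let $Q(t)=\sqrt\gamma\int_{t-1/\gamma}^{t}\dd u\,\chi_\sigma(u)$, which has operator norm one. The Fourier transform of $\langle Q^\dagger(t)Q(0)\rangle$ is $F(\omega)n_\sigma(\omega)$, where $F$ is smooth and $F(0)=1/\gamma$. Let $\bar Q$ be $Q$ averaged over the environment, an operator on the gas alone. If a reset occurs in $(0,t-1/\gamma)$, then $Q(t)$ and $Q(0)$ involve the environment at disjoint times. Therefore
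\begin{equation*}
\big|\langle Q^\dagger(t)Q(0)\rangle-\langle\bar Q^\dagger(t)\bar Q(0)\rangle\big|\le2e^{1-\gamma|t|},
\end{equation*}
and this difference has a continuous Fourier transform. The transform of the second term is $2\pi$ times the energy distribution, at $E=-\omega$, of the state $\bar Q(0)|\Omega\rangle$, where $|\Omega\rangle$ is the Fermi sea.

This state contains an odd number $l$ of particles and holes. Its $l=1$ component is a hole of the same spin, by symmetry, and contributes $F(\omega)|r_\sigma(\omega)|^2f(\omega)$. An $l$-body amplitude is the average of $l$ nested commutators and anticommutators of $Q(0)$ with plane-wave mode operators. For given reset times, $Q(0)$ involves atoms only in a window of length $L=1/\gamma+u$, with $u$ exponentially distributed. Each plane wave can be restricted to this window, where its norm is $(L/2\pi)^{1/2}$. The squared amplitude is then at most the mean of $(2L/\pi)^l$, which is below $e\,l!\,(2/\pi\gamma)^l$. For particles and holes of two spins, the phase space at total energy $E$ is $4^lE^{l-1}/[l!\,(l-1)!]$. All terms with $l\ge3$ together contribute at most
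\begin{equation*}
2\pi e\sum_{l\ge3}\Big(\frac{8}{\pi\gamma}\Big)^{l}\frac{E^{l-1}}{(l-1)!}=O(E^2).
\end{equation*}
Only the one-hole term can jump at $\omega=0$, which proves Eq.~\eqref{step}.

To find how much of the Kondo effect does survive, we now solve the model on the Toulouse line \cite{Toulouse},
\begin{equation*}
\theta=2\pi(1-a),\qquad a=1/\sqrt2 .
\end{equation*}
We write $c=\cos\frac\theta2=-\cos\pi a\approx0.61$ and $s=\sin\frac\theta2=\sin\pi a\approx0.80$. It is well known that the closed model maps to a free resonant level here \cite{Toulouse,Guinea}. The atoms, however, are not the free fermions of that mapping, so their correlators need a separate calculation, as they do in related closed systems \cite{LeClair}.

We use standard bosonization \cite{vonDelft}. The charge boson decouples, and the spin part of $\psi_\sigma$ is $V_{\sigma a}$, where $V_b={:}e^{ib\varphi}{:}$ and, for $\sum_jb_j=0$,
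\begin{equation}
\Big\langle\prod_jV_{b_j}(t_j)\Big\rangle=\prod_{j<k}\big[i\sh(t_j-t_k-i0)\big]^{b_jb_k}.
\label{vertex}
\end{equation}
The longitudinal coupling is $-\kappa S^z\dot\varphi$ with $\kappa=\sqrt2\theta/2\pi=\sqrt2-1$, and the spin flip is $S^+V_{\sqrt2}$. The unitary transformation $e^{-i\kappa S^z\varphi(t)}$ \cite{Emery} leaves $S^z$ unchanged and gives
\begin{equation}
H'(t)=hS^z+\sqrt{2\Gamma}\,\big[S^+\Psi(t)+\Psi^\dagger(t)S^-\big].
\end{equation}
Here $\Psi=V_1/\sqrt{2\pi}$ is a free fermion with correlator $G$. The width $\Gamma\propto g^2\epsilon_{\rm F}$ is the Kondo scale and is held fixed as $\epsilon_{\rm F}\to\infty$. The jump operators $S^\pm$ of the environment become $S^\pm e^{\mp i\kappa\varphi(t)}$, so the master equation is not quadratic. Two observations nevertheless allow a solution.

First, the outgoing atom is
\begin{equation}
\chi_\sigma(t)=e^{-i\sigma\theta S^z(t)}\psi_\sigma(t)=[c-2i\sigma sS^z(t)]\,\psi_\sigma(t).
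\label{out}
\end{equation}
For $g=0$ this is the phase shift that defines $\theta$. In the expansion in $g$, a spin flip at a time $u\ne t$ commutes with $\psi_\sigma(t)$. By Eq.~\eqref{vertex}, flips within a cutoff time $1/\epsilon_{\rm F}$ of $t$ carry a weight of at most $\int\dd u\,|u-t|^{-a}\sim\epsilon_{\rm F}^{a-1}$, which vanishes in the wide-band limit. Spin flips therefore enter Eq.~\eqref{out} only through $S^z(t)$.

Second, the Heisenberg equations close. We evolve operators backward to a time $t_0$ and average over the environment. Let $A$ be linear in $\Psi$, and let $B$ contain equal numbers of $\Psi$ and $\Psi^\dagger$, all at times later than $t_0$. The factors $e^{\pm i\kappa\varphi(t_0)}$ commute with $B$, because the exchange phases of $\Psi$ and $\Psi^\dagger$ cancel. The jump terms acting on $S^+A$ vanish, because $(S^+)^2=0$. On these operators the environment therefore acts exactly as in Eq.~\eqref{L}. The Hamiltonian acts as for a resonant level $d\sim S^-$, with $\dot d=-(\Gamma+ih)d-i\sqrt{2\Gamma}\Psi$. Per unit decrease of $t_0$, $B$ is unchanged and
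\begin{align}
S^zB&\mapsto-\Gamma_1(S^z-m)B-i\sqrt{2\Gamma}\,(S^+\Psi-\Psi^\dagger S^-)B,\nonumber\\
S^+A&\mapsto-(\Gamma_2-ih)S^+A+\tfrac i2\sqrt{2\Gamma}\,[\Psi^\dagger,A].
\label{rules}
\end{align}
Here $\Psi=\Psi(t_0)$ and
\begin{equation*}
\Gamma_1=2\Gamma+\frac1{T_1},\qquad\Gamma_2=\Gamma+\frac1{T_2},\qquad m=\frac{p}{2\Gamma_1T_1}.
\end{equation*}
Integrating Eq.~\eqref{rules}, the operator $S^z(t)$ becomes
\begin{equation}
e^{-\Gamma_1(t-t_0)}S^z+S^+A+A^\dagger S^-+B_{t_0,t},
\label{solution}
\end{equation}
with
\begin{align*}
A&=-i\sqrt{2\Gamma}\int_{t_0}^t\!\dd v\,e^{-\Gamma_1(t-v)-(\Gamma_2-ih)(v-t_0)}\Psi(v),\\
B_{t_0,t}&=m\big[1-e^{-\Gamma_1(t-t_0)}\big]\\
&\quad+\tfrac12\int_{t_0}^t\!\dd u\int_{t_0}^t\!\dd v\,K_t(u,v)\,[\Psi^\dagger(u),\Psi(v)],\\
K_t(u,v)&=2\Gamma\,e^{-\Gamma_1[t-\max(u,v)]-\Gamma_2|u-v|-ih(u-v)}.
\end{align*}
In the steady state only $B_{-\infty,t}$ remains.

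Atomic correlators now follow from Eq.~\eqref{vertex}. For $t>0$ define $\lla O\rra=\langle\psi^\dagger_\uparrow(t)\,O\,\psi_\uparrow(0)\rangle/G(t)$. The two atomic operators multiply each $\Psi^\dagger(u)$ in $O$ by a number $w(u)$, and each $\Psi(u)$ by $1/w(u)$. Explicitly, $w=W$ for $0<u<t$ and $w=e^{i\pi a}W$ for $u<0$, where
\begin{equation}
W(u)=\bigg|\frac{\sh(t-u)}{\sh u}\bigg|^{a}.
\end{equation}
Thus $\lla\cdot\rra$ obeys Wick's theorem. Apart from these phases, its contraction is
\begin{equation}
\mathcal G(u,v)=\frac{1}{2\pi i\sh(u-v)}\,\frac{W(u)}{W(v)}.
\end{equation}
The singularity at $u=v$ is a principal value. Those at $0$ and $t$ are integrable, since $a<1$.

In $\hat r_\uparrow(t)$ the times of the two atomic operators are interchanged, so $\Psi^\dagger(u)$ has weight $1/W(u)$. The two orderings in the anticommutator have prefactors $\pm G(t)$. They give a phase $e^{\pm i\pi a}$ to times in $(0,t)$ relative to negative times. Terms of $B_{-\infty,t}$ with both times on the same side of zero therefore cancel, and the others acquire a factor $2is$. Treating $\sigma=\downarrow$ in the same way, we obtain the Kondo resonance
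\begin{widetext}
\begin{equation}
r_\sigma(\omega)=c-2i\sigma s\langle S^z\rangle-\frac{4\Gamma s^2}{\pi^2}\int_0^\infty\!\frac{\dd t\,e^{i\omega t}}{\sh t}\int_0^t\!\dd u\int_{-\infty}^0\!\dd v\,
\frac{e^{-\Gamma_1(t-u)-\Gamma_2(u-v)}}{\sh(u-v)}\cosh\!\Big[\ln\frac{W(u)}{W(v)}+i\sigma h(u-v)\Big],
\label{resonance}
\end{equation}
\end{widetext}
where
\begin{equation*}
\langle S^z\rangle=m-\frac{2\Gamma}{\pi\Gamma_1}\int_0^\infty\!\dd u\,e^{-\Gamma_2u}\,\frac{\sin hu}{\sh u}.
\end{equation*}
At $h=0$ the integrand of Eq.~\eqref{resonance} is positive apart from $e^{i\omega t}$. The resonance therefore peaks at the Fermi energy, and its height decreases monotonically with both $1/T_1$ and $1/T_2$, at any $T_{\rm g}$. The polarization $p$ appears only in the constant background. For pure dephasing the time integrand decays no faster than $e^{-2\Gamma t}$ at $T_{\rm g}=0$, up to a power, however short $T_2$ is. Thus $\gamma$ cannot be replaced by $1/T_2$ in the analyticity statement above.

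The Fermi-level values are simpler. By Eq.~\eqref{out}, $\langle\psi^\dagger_\uparrow(t)\chi_\uparrow(0)\rangle=G(t)(c-2isM_-)$, where
\begin{equation}
M_-=\lla B_{-\infty,0}\rra=m+\iint_{u,v<0}K_0\,\mathcal G .
\end{equation}
Because the incoming atoms are thermal, the same correlator equals $\int\frac{\dd\omega}{2\pi}e^{i\omega t}f(\omega)r_\uparrow(\omega)$. At $T_{\rm g}=0$, rotating the contour gives $c-2isM_-=r_\uparrow(0)+ir_\uparrow'(0)/t+\dots$ for large $t$. In the same limit $W(u)/W(v)=(v/u)^a[1+a(v-u)/t+\dots]$. Setting $h=0$ and integrating at fixed ratio $z$ of the larger to the smaller of $|u|$ and $|v|$, we find
\begin{align}
r_\sigma(0)&=c-2i\sigma sm-\frac{2s\Gamma}{\pi}\int_1^\infty\!\frac{\dd z}{z-1}\,\frac{z^a-z^{-a}}{\Gamma_1+\Gamma_2(z-1)},\nonumber\\
ir'_\sigma(0)&=\frac{2as\Gamma}{\pi}\int_1^\infty\!\dd z\,\frac{z^a+z^{-a}}{[\Gamma_1+\Gamma_2(z-1)]^2}.
\label{fermi}
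\end{align}
For pure relaxation, $T_2=2T_1$, we have $\Gamma_1=2\Gamma_2$. The two integrals are then $\pi\tan(\pi a/2)/2\Gamma_2$ and $\pi a/s\Gamma_2^2$, so that
\begin{equation}
r_\sigma(0)=-\lambda+(1-\lambda)(c-i\sigma sp),\qquad\xi=\lambda^2\,\frac{v_{\rm F}}{\Gamma},
\label{relax}
\end{equation}
with $\lambda=2\Gamma T_1/(1+2\Gamma T_1)$. A fraction $\lambda$ of the resonance survives.

The closed system provides a check. For $\lambda=1$, Eq.~\eqref{relax} gives the unitarity limit $r(0)=-1$ and $\xi_{\rm K}=v_{\rm F}/\Gamma$. One more order in $1/t$ gives $r=-[1+i\omega/\Gamma-\frac34(\omega/\Gamma)^2+\dots]$, which is the known Fermi-liquid expansion \cite{Nozieres,Affleck}.

The full momentum distribution requires $\langle\chi^\dagger_\uparrow(t)\chi_\uparrow(0)\rangle=G(t)D(t)$, where $D=\lla e^{i\theta S^z(t)}e^{-i\theta S^z(0)}\rra$ for $t>0$ and $D(-t)=D(t)^*$. By the quantum regression theorem, we insert Eq.~\eqref{solution} at $t_0=0$ in the first factor, multiply by the second, and continue backward with Eq.~\eqref{rules}. The products needed are $S^ze^{-i\theta S^z}=cS^z-is/2$ and $S^\pm e^{-i\theta S^z}=e^{\pm i\theta/2}S^\pm$. The latter phases combine with those of $w$ to give $e^{\pm i(\theta/2+\pi a)}=-1$. Wick's theorem then yields
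\begin{align}
n_\uparrow(\omega)={}&f(\omega)+2\,{\rm Re}\int_0^\infty\!\dd t\,e^{-i\omega t}\,\frac{D(t)-1}{2\pi i\sh t},\nonumber\\
D(t)={}&(c+2isM_+)(c-2isM_-)+4s^2Y\nonumber\\
&+e^{-\Gamma_1t}\big(s^2+2icsM_-\big)-2isX,
\label{distribution}
\end{align}
where
\begin{align*}
M_+&=m(1-e^{-\Gamma_1t})+\iint_{0<u,v<t}K_t\,\mathcal G,\\
X&=\iint_{uv<0;\;u,v<t}K_t\,\mathcal G,\\
Y&=-\iint_{0<u,v<t}\,\iint_{u',v'<0}K_t(u,v)K_0(u',v')\\
&\hspace{9em}\times\mathcal G(u,v')\,\mathcal G(u',v).
\end{align*}
For $n_\downarrow$, reverse the signs of $h$ and $p$.

Two limits at $T_{\rm g}=0$ test this formula. Without the environment the gas must stay in equilibrium, so $D=1$. To first order in $t$, at $h=0$, the integrals are $M_+=i\Gamma t(c/s+\pi a/s^2)$ and $X=i\Gamma t(1+\pi ac/s)/s$, and the terms of order $\Gamma t$ indeed cancel. At long times $X$ and $Y$ vanish and $M_+\to M_-^*$. Hence $D\to|r_\uparrow(0)|^2$, in agreement with Eq.~\eqref{step}.

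For weak decoherence at $T_{\rm g}=h=0$, expanding Eq.~\eqref{fermi} gives the depletion of the Fermi step,
\begin{equation}
1-Z_\sigma\simeq\frac{\xi_{\rm K}}{v_{\rm F}}\bigg[\frac{1+c}{T_1}+\frac{4sC}{\pi}\Big(\frac1{T_2}-\frac1{2T_1}\Big)\bigg],
\end{equation}
with $C=\int_1^\infty\dd z\,(z^a-z^{-a})/(1+z)^2\approx2.3$. With $T_1$ and $T_2$ known, a time-of-flight image thus determines $\xi_{\rm K}$ from a signal that accumulates with exposure. For $T_2=T_1$ the depletion is about $2.8\,\gamma\xi_{\rm K}/v_{\rm F}$, so the general bound \eqref{step} has the correct scaling and is within a factor of three here.

These results change the experimental requirements. Reference~\cite{Patton} estimated $T_{\rm K}\approx10\,$nK and took $1/T_{\rm K}$ to be comparable to a relaxation time of $1\,\mu$s. In fact $1/T_{\rm K}\approx0.8\,$ms. Even for $T_2\le T_1=100\,\mu$s, Eq.~\eqref{bound} limits the variation of $r_\sigma$ over an interval $T_{\rm K}$ to about $0.13$, whereas a developed resonance varies by order one. On the other hand, for $\Gamma=10\,$nK and $T_2=2T_1=2\,$ms, Eq.~\eqref{relax} gives $\lambda\approx0.7$. Millisecond coherence has been reached in a fluxonium qubit \cite{Somoroff}, although not yet under the conditions needed here.

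In summary, cooling the gas below $T_{\rm K}$ is not enough to produce a Kondo state with a qubit impurity. At any coupling, the rate $\gamma$ limits the sharpness of the resonance and the screening length, and the Fermi step of the scattered atoms records this limit. On the Toulouse line the entire two-temperature crossover is now explicit. Three questions remain. We have no explicit solution at $\theta=0$. The general bound gives no information for pure relaxation or pure dephasing, where $\gamma=0$, although the Toulouse solution covers both. Finally, we have not treated the finite range of the qubit's magnetic field, which matters when it exceeds the Fermi wavelength.

\end{document}
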